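\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fomega}{\mathtt{F}_\omega}
\newcommand{\nat}{\mathtt{nat}}
\newcommand{\lift}{\mathtt{lift}}
\newcommand{\flatten}{\mathtt{flatten}}
\newcommand{\List}{\mathtt{List}}
\newcommand{\nil}{\mathtt{nil}}
\newcommand{\cons}{\mathtt{cons}}
\newcommand{\foldl}{\mathtt{foldl}}
\newcommand{\tapp}{\mathtt{tapp}}
\newcommand{\case}{\mathtt{case}}
\newcommand{\red}{\longrightarrow}
\newcommand{\Rules}{\mathcal{R}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\bcl}{\bm{\mathcal{C}}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\sem}[1]{\lVert #1\rVert}
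\newcommand{\lab}[1]{\underline{#1}}
\newcommand{\itp}[1]{\llbracket #1\rrbracket}
\newcommand{\TM}{\mathcal{T\!M}}
\newcommand{\J}{\mathcal{J}}

\title{Polymorphic Higher-order Termination by Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Czajka and Kop
that every safe polynomial interpretation of a rewrite system with
impredicative polymorphism induces a reduction pair. The original
proof applies Girard's method twice, for normalisation and for weak
monotonicity, with fifteen conditions on candidates in total. We apply
it once. Our candidates are sets of pairs of terminating argument
lists, and are only required to contain one prescribed pair. As an
illustration, we reprove termination of their fragment of second-order
propositional logic, with a single calculation for all permutative
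conversions of disjunction.
\end{abstract}

\section{Introduction}

A standard way to prove that a rewrite system terminates is to give
each term a measure which decreases with every step. For simply typed
higher-order systems, van de Pol~\cite{Pol} takes the measures to be
weakly monotonic functionals, and Fuhs and Kop~\cite{FK} describe such
functionals by polynomials. The spaces of functionals are built by
induction on types. This induction is lost under impredicative
polymorphism, where an instance of $\forall\alpha.\sigma$ may be
larger than $\forall\alpha.\sigma$ itself. Quantified types are
needed, for example, to fold over a list whose elements have different
types:
\[
  \cons : \forall\alpha.\,\alpha\to\List\to\List, \qquad
  \foldl : \forall\beta.\,(\forall\alpha.\,\beta\to\alpha\to\beta)
           \to\beta\to\List\to\beta .
\]

Czajka and Kop~\cite{CK} therefore use terms as measures. They extend
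System~$\Fomega$ with numerals, with addition and multiplication at
every type, and with maps $\lift$ and $\flatten$ between the numbers
and every type. Their main theorem says that each \emph{safe}
interpretation in this calculus yields a \emph{reduction pair}
(Theorem~\ref{thm:main} below).

The difficulty lies in two properties of the calculus: reduction
terminates, and every term is weakly monotonic. In~\cite[Appendices
A.1 and A.2]{CK} each property has its own construction of candidates,
the first with six conditions and the second with nine. All conditions
must be shown to survive the type formers, and each construction has
its own induction on terms. Between the two come a confluence
argument, an analysis of normal forms and a series of coinductive
proofs. In this paper we prove the same theorem, for the same calculus
and orderings, from one construction without closure conditions.

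\medskip\noindent\textbf{Related work.}
The framework and the theorems proved here are due to Czajka and Kop,
and theirs is the only earlier proof we know. The later Coq
development~\cite{WVK} treats simple types. Termination proofs by
monotonic functionals go back to Gandy~\cite{Gandy}, and were applied
to permutative conversions in~\cite{PS}.

Our tools are also known. Quantification over candidates is Girard's
idea~\cite{GLT}. Describing a type by the argument lists on which its
terms behave well is the orthogonality technique of
Parigot~\cite{Parigot} and Krivine~\cite{Krivine}; see also Lindley
and Stark~\cite{LS}. Closest in method is Pitts~\cite{Pitts}, who
uses relations between stacks to characterise operational equivalence
in a polymorphic language; our passage from the logical relation to
the ordering follows that pattern. What we add is a choice of lists
and of good behaviour for which the type-directed operations
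of~\cite{CK} need almost no attention, and which gives normalisation
and monotonicity together.

\medskip\noindent\textbf{Our approach.}
A \emph{test} is a list of arguments which takes a term all the way
to type~$\nat$. Under a test, addition and multiplication become the
operations on numbers, and $\lift\,n$ becomes~$n$. This is proved by
induction on the length of the test, so it does not matter that types
grow. The remaining operation, $\flatten$, runs one fixed test.
Hence any collection of tests which includes that one is respected by
all four operations. After recalling the setting in
Sections~\ref{sec:prelim} and~\ref{sec:pfs}, we use this as follows:
\begin{itemize}
\item one induction on terms, running two tests side by side, shows
  that reduction terminates, that closed terms of type $\nat$ have
  unique numerical values, and that all terms are weakly monotonic
  (Section~\ref{sec:order});
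\item safety amounts to a single inequality, from which the main
  theorem follows (Section~\ref{sec:pair});
\item rule removal and both applications of~\cite{CK} are obtained by
  arithmetic (Sections~\ref{sec:removal} and~\ref{sec:ipc}).
\end{itemize}
We assume only the elementary syntactic facts stated in
Section~\ref{sec:prelim}. In particular, we use no lemma
of~\cite{CK}, and neither normalisation nor confluence of
$\Fomega$-terms.

\section{Preliminaries}\label{sec:prelim}

We fix notation for Church-style System~$\Fomega$; see~\cite{SU} for
background.

\begin{defn}
\emph{Kinds} are given by $\kappa ::= * \mid \kappa\Rightarrow\kappa$.
\emph{Type constructors} $\varphi,\psi$ are built from kinded symbols
and variables by well-kinded application and abstraction, and by
forming $\sigma\to\tau$ and $\forall\alpha{:}\kappa.\sigma$, of
kind~$*$, from $\sigma,\tau$ of kind~$*$. A \emph{type} is a
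constructor of kind~$*$.
\end{defn}

Constructors are simply typed $\lambda$-terms, so they have unique
$\beta$-normal forms. We identify $\beta$-equal constructors, also
inside terms, and read their shape and free variables off the normal
form. An \emph{atom} is a type which is neither an arrow nor a
quantification.

\begin{defn}
\emph{Terms} are built from typed variables and from function symbols
of closed type:
\begin{itemize}
\item if $x:\sigma$ and $s:\tau$, then $\lambda x.s:\sigma\to\tau$;
  if $s:\sigma\to\tau$ and $u:\sigma$, then $s\,u:\tau$;
\item if $s:\sigma$ and $\alpha$ is not free in the type of any free
  variable of~$s$, then $\Lambda\alpha.s:\forall\alpha.\sigma$; if
  $s:\forall\alpha{:}\kappa.\sigma$ and $\varphi$ has kind $\kappa$,
  then $s\,\varphi:\sigma[\alpha:=\varphi]$.
\end{itemize}
An \emph{argument} $a$ is a term or a constructor. A
\emph{replacement} $\delta$ substitutes, without capture, constructors
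for constructor variables and a term of type $\delta(\sigma)$ for each
variable $x:\sigma$. It is a \emph{closure} if everything it
substitutes is closed, that is, has no free variables of either sort.
\end{defn}

Replacements compose, and $s:\sigma$ implies
$\delta(s):\delta(\sigma)$. Bound variables are always chosen fresh.

\section{Polymorphic rewrite systems}\label{sec:pfs}

The systems to be proved terminating are those of~\cite[Section~3]{CK}.

\begin{defn}\label{def:pfs}
Suppose that every function symbol has a type of the form
\begin{equation}\label{eq:symbol}
  \mathtt{f}:\forall\alpha_1\ldots\forall\alpha_n.\,
  \sigma_1\to\dots\to\sigma_k\to\tau \qquad(\tau\text{ an atom}).
\end{equation}
A \emph{PFS term} is a term in which every application to a term has
the form $\mathtt{f}\rho_1\ldots\rho_n u_1\ldots u_i$ with
$1\le i\le k$. We write this as
$\mathtt{f}_{\vec\rho}(u_1,\ldots,u_i)$, often omitting $\vec\rho$.
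A \emph{context} $C$ is a PFS term with one typed hole. A
\emph{Polymorphic Functional System} (PFS) consists of such a
signature and a set $\Rules$ of rules $\ell\red r$, closed under
replacements, where $\ell,r$ are PFS terms of the same type and every
free term variable of $r$ is free in~$\ell$. Its rewrite steps are
$C[\ell]\red_\Rules C[r]$.
\end{defn}

\begin{example}\label{ex:fold}
For heterogeneous lists, take $\cons$ and $\foldl$ as above,
$\nil:\List$, and explicit applications
$@:\forall\alpha\forall\beta.(\alpha\to\beta)\to\alpha\to\beta$ and
$\tapp:\forall\alpha{:}{*}{\Rightarrow}{*}.\forall\beta.
(\forall\gamma.\alpha\gamma)\to\alpha\beta$. The rules are all
instances of
\begin{gather*}
  @(\lambda x.s,t)\red s[x:=t],\qquad
  \tapp_{\varphi,\tau}(\Lambda\alpha.s)\red s[\alpha:=\tau],\qquad
  \foldl_\beta(f,z,\nil)\red z,\\
  \foldl_\beta(f,z,\cons_\alpha(h,l))\red
  \foldl_\beta(f,@(@(\tapp_{\lambda\gamma.\beta\to\gamma\to\beta,\,
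  \alpha}(f),z),h),l).
\end{gather*}
\end{example}

\section{Ordering the interpretation terms}\label{sec:order}

This section contains the core of the proof. We recall the calculus
of~\cite{CK} and compute its operations under a test
(Section~\ref{sec:terms}), carry out the candidate argument
(Section~\ref{sec:cand}), and read off the properties of the orderings
(Sections~\ref{sec:ord} and~\ref{sec:mono}).

\subsection{Interpretation terms and tests}\label{sec:terms}

\begin{defn}\label{def:calculus}
\emph{Interpretation terms} are the terms over the single type symbol
$\nat$ and the function symbols $n:\nat$ for $n\in\mathbb{N}$ and
\[
  \oplus,\otimes:\forall\alpha.\alpha\to\alpha\to\alpha,\qquad
  \lift:\forall\alpha.\nat\to\alpha,\qquad
  \flatten:\forall\alpha.\alpha\to\nat .
\]
Their type arguments are written as subscripts or omitted, and
$\oplus,\otimes$ are infix. Put $\chi_*=\nat$ and
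$\chi_{\kappa_1\Rightarrow\kappa_2}=
\lambda\alpha{:}\kappa_1.\chi_{\kappa_2}$. The relation $\leadsto$
applies one of the following rules to any subterm, where
$\circ\in\{\oplus,\otimes\}$:
\[
\begin{array}{r@{\ \leadsto\ }l@{\qquad}r@{\ \leadsto\ }l}
  (\lambda x.s)\,u & s[x:=u] &
  (\Lambda\alpha.s)\,\varphi & s[\alpha:=\varphi]\\
  m\oplus_\nat n & m+n & m\otimes_\nat n & m\cdot n\\
  s\circ_{\sigma\to\tau}t & \lambda x.(s\,x)\circ_\tau(t\,x) &
  s\circ_{\forall\alpha.\sigma}t &
    \Lambda\alpha.(s\,\alpha)\circ_\sigma(t\,\alpha)\\
  \lift_\nat\,s & s & \flatten_\nat\,s & s\\
  \lift_{\sigma\to\tau}\,s & \lambda x.\lift_\tau\,s &
  \flatten_{\sigma\to\tau}\,s & \flatten_\tau(s\,(\lift_\sigma 0))\\
  \lift_{\forall\alpha.\sigma}\,s & \Lambda\alpha.\lift_\sigma\,s &
  \flatten_{\forall\alpha:\kappa.\sigma}\,s &
    \flatten_{\sigma[\alpha:=\chi_\kappa]}(s\,\chi_\kappa)
\end{array}
\]
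A term is \emph{terminating} if it has no infinite reduction. For
closed $t:\nat$, we write $t\Downarrow n$ if \emph{every} maximal
reduction from $t$ is finite and ends in the numeral~$n$.
\end{defn}

By inspection of the rules, reduction preserves types and closedness,
and $s\leadsto t$ implies $\delta(s)\leadsto\delta(t)$. So a term
terminates if an instance of it occurs in a terminating term. Every
closed type is $\nat$, an arrow or a quantification. We specify
closures only on the variables that matter; the others can be sent to
$\chi_\kappa$ and $\lift\,0$.

\begin{defn}
A \emph{test} for a closed type $\sigma$ is a finite list $\pi$ of
closed arguments such that $s\,\pi:\nat$ for $s:\sigma$. It is
\emph{terminating} if all terms in it are. We write $\varepsilon$ for
the empty list and $a::\pi$ for prefixing. The \emph{default test}
$o_\sigma$ is given by
\[
  o_\nat=\varepsilon,\qquad
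  o_{\sigma\to\tau}=\lift_\sigma 0::o_\tau,\qquad
  o_{\forall\alpha:\kappa.\sigma}=
    \chi_\kappa::o_{\sigma[\alpha:=\chi_\kappa]} .
\]
\end{defn}

This recursion stops. Indeed, a type is a string of prefixes
``$\sigma\to$'' and ``$\forall\alpha.$'' followed by an atom, which is
$\nat$ or is headed by a variable. Substituting $\chi_\kappa$ for a
variable takes atoms to atoms, so each call removes exactly one prefix.

The first lemma is the usual head expansion property
(cf.~\cite{RSSX}), keeping track of the result.

\begin{lemma}\label{lem:head}
Let $r\leadsto r'$ be a closed instance of one of the twelve rules,
and let $r'\pi\Downarrow n$. If $r=(\lambda x.s)\,u$, assume also that
$u$ terminates. Then $r\,\pi\Downarrow n$.
\end{lemma}

\begin{proof}
Call \emph{parts} the terms in $\pi$ and the terms standing for
$s,t,u$ in the rule. They all terminate: $u$ by assumption, and the
others because each has an instance occurring in $r'\pi$. A step from
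$r\,\pi$ either contracts $r$, or takes place inside a part and leaves
a redex of the same rule at the head. Hence every maximal reduction
begins with $r\,\pi\leadsto^* r_1\pi_1\leadsto r_1'\pi_1$, that is,
with finitely many steps in the parts and then the head step.
Performing those steps in all copies of the parts in $r'\pi$ gives
$r'\pi\leadsto^* r_1'\pi_1$. So the rest of the reduction is finite
and ends in~$n$.
\end{proof}

\begin{lemma}\label{lem:ops}
Let $s,t:\sigma$ and $u:\nat$ be closed, and let $\pi$ be a
terminating test for~$\sigma$.
\begin{enumerate}
\item If $s\,\pi\Downarrow m$ and $t\,\pi\Downarrow n$, then
  $(s\oplus t)\,\pi\Downarrow m+n$ and
  $(s\otimes t)\,\pi\Downarrow m\cdot n$.
\item If $u\Downarrow n$, then $(\lift_\sigma u)\,\pi\Downarrow n$.
\item If $s\,o_\sigma\Downarrow n$, then
  $\flatten_\sigma s\Downarrow n$.
\end{enumerate}
\end{lemma}

\begin{proof}
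By induction on the length of $\pi$, or of $o_\sigma$ for~(3). If the
list is empty, then $\sigma=\nat$. In~(1), a maximal reduction must
then bring the operands to $m$ and $n$ and combine them, while (2) and
(3) follow from Lemma~\ref{lem:head}. If $\pi=a::\pi'$, respectively
$o_\sigma=a::o_\tau$, we have the head steps
\begin{gather*}
  (s\circ t)\,a\,\pi'\leadsto^2((s\,a)\circ(t\,a))\,\pi',\qquad
  (\lift\,u)\,a\,\pi'\leadsto^2(\lift\,u)\,\pi',\\
  \flatten_\sigma s\leadsto\flatten_\tau(s\,a).
\end{gather*}
Apply the induction hypothesis on the right, and then
Lemma~\ref{lem:head} to each step.
\end{proof}

\subsection{Candidates}\label{sec:cand}

Bold letters denote pairs, and operations on pairs are componentwise.
Thus $\bm{s}\,\bm{\pi}=(s_1\pi_1,s_2\pi_2)$ and
$\varphi::\bm{\pi}=(\varphi::\pi_1,\varphi::\pi_2)$. A pair
$(t_1,t_2)$ is \emph{good} if $t_1\Downarrow n_1$ and
$t_2\Downarrow n_2$ with $n_1\ge n_2$.

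\begin{defn}\label{def:cand}
We define the set $\Cb_\kappa$ of \emph{candidates} by recursion on
$\kappa$. Each candidate $X$ carries a label $\lab{X}$, which is a
closed constructor of kind~$\kappa$.
\begin{itemize}
\item A candidate of kind $*$ with label $\sigma$ is any set of pairs
  of terminating tests for $\sigma$ that contains
  $(o_\sigma,o_\sigma)$.
\item A candidate of kind $\kappa_1\Rightarrow\kappa_2$ with label
  $\varphi$ is any function $F:\Cb_{\kappa_1}\to\Cb_{\kappa_2}$ such
  that $F(X)$ always has label $\varphi\,\lab{X}$.
\end{itemize}
For $X\in\Cb_*$, let $X^\perp$ be the set of pairs $\bm{s}$ of closed
terms of type $\lab{X}$ such that $\bm{s}\,\bm{\pi}$ is good for all
$\bm{\pi}\in X$.
\end{defn}

There is a candidate $N_\kappa$ with label $\chi_\kappa$: take
$N_*=\{(\varepsilon,\varepsilon)\}$, and constant functions at higher
kinds. Note that $N_*^\perp$ is the set of good pairs.

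\begin{lemma}\label{lem:perp}
For $X\in\Cb_*$, both terms of each pair in $X^\perp$ terminate, and
$(\lift\,0,\lift\,0)\in X^\perp$.
\end{lemma}

\begin{proof}
The first claim holds because $X$ is non-empty, the second by
Lemma~\ref{lem:ops}(2).
\end{proof}

A \emph{valuation} $\xi$ maps constructor variables to candidates of
the same kind. Taking labels gives a substitution $\lab{\xi}$. We
define $\sem{\varphi}_\xi$, with label $\lab{\xi}(\varphi)$, by
recursion on the expression~$\varphi$:
\begin{gather*}
  \sem{\alpha}_\xi=\xi(\alpha),\qquad \sem{\nat}_\xi=N_*,\\
  \sem{\varphi\,\psi}_\xi=\sem{\varphi}_\xi(\sem{\psi}_\xi),\qquad
  \sem{\lambda\alpha.\varphi}_\xi(X)=\sem{\varphi}_{\xi[\alpha:=X]},\\
  \sem{\sigma\to\tau}_\xi=\{\bm{u}::\bm{\pi}\mid
     \bm{u}\in\sem{\sigma}_\xi^\perp,\ \bm{\pi}\in\sem{\tau}_\xi\},\\
  \sem{\forall\alpha{:}\kappa.\sigma}_\xi=\{\lab{X}::\bm{\pi}\mid
     X\in\Cb_\kappa,\ \bm{\pi}\in\sem{\sigma}_{\xi[\alpha:=X]}\}.
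\end{gather*}

\begin{lemma}\label{lem:types}
$\sem{\varphi}_\xi$ is a candidate, and
$\sem{\varphi[\alpha:=\psi]}_\xi=
\sem{\varphi}_{\xi[\alpha:=\sem{\psi}_\xi]}$. Moreover,
$\sem{\varphi}_\xi$ depends only on the $\beta$-class of $\varphi$ and
on the values of $\xi$ at its free variables.
\end{lemma}

\begin{proof}
The first claim is by induction on $\varphi$; only the last two
clauses need an argument. For an arrow, Lemma~\ref{lem:perp} shows
that the tests terminate and that we may take
$\bm{u}=(\lift\,0,\lift\,0)$, which yields the default pair. For a
quantification no term is added to the tests, and $X=N_\kappa$ yields
the default pair.

Each clause refers to subexpressions only through their
interpretations. So the substitution equation, and independence of
variables that are not free, pass through every clause by induction.
The equation gives $(\lambda\alpha.\varphi)\psi$ and
$\varphi[\alpha:=\psi]$ the same interpretation, and
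$\beta$-invariance follows.
\end{proof}

\begin{lemma}[Adequacy]\label{lem:adequacy}
Let $t:\sigma$, let $\xi$ be a valuation, and let $\bcl$ be a pair of
closures which both act on constructors as $\lab{\xi}$. If
$\bcl(x)\in\sem{\tau}_\xi^\perp$ for each free variable $x:\tau$
of~$t$, then $\bcl(t)\in\sem{\sigma}_\xi^\perp$. In particular,
$(t,t)\in\sem{\sigma}^\perp$ for closed~$t$.
\end{lemma}

\begin{proof}
By induction on $t$. The claim is immediate for variables and numerals.
\begin{itemize}
\item $t$ is $\oplus$ or $\otimes$. An element of $\sem{\sigma}_\xi$
  has the form $\lab{X}::\bm{s}::\bm{u}::\bm{\pi}$ with
  $\bm{s},\bm{u}\in X^\perp$ and $\bm{\pi}\in X$. Both
  $\bm{s}\,\bm{\pi}$ and $\bm{u}\,\bm{\pi}$ are good. Use
  Lemma~\ref{lem:ops}(1) and the monotonicity of addition and
  multiplication on~$\mathbb{N}$.
\item $t=\lift$. An element has the form $\lab{X}::\bm{u}::\bm{\pi}$
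  with $\bm{u}$ good and $\bm{\pi}\in X$. Use Lemma~\ref{lem:ops}(2).
\item $t=\flatten$. An element has the form
  $\lab{X}::\bm{s}::\varepsilon$ with $\bm{s}\in X^\perp$. As $X$
  contains the default pair, $\bm{s}\,o_{\lab{X}}$ is good. Use
  Lemma~\ref{lem:ops}(3).
\item $t=s\,u$ with $u:\tau$. If $\bm{\pi}\in\sem{\sigma}_\xi$, then
  $\bcl(u)::\bm{\pi}\in\sem{\tau\to\sigma}_\xi$ by the hypothesis
  for~$u$. So $\bcl(s)\,\bcl(u)\,\bm{\pi}$ is good by the hypothesis
  for~$s$.
\item $t=s\,\psi$ with $s:\forall\alpha.\tau$. Put $X=\sem{\psi}_\xi$.
  If $\bm{\pi}\in\sem{\sigma}_\xi=\sem{\tau}_{\xi[\alpha:=X]}$, then
  $\lab{X}::\bm{\pi}\in\sem{\forall\alpha.\tau}_\xi$. So
  $\bcl(t)\,\bm{\pi}=\bcl(s)\,\lab{X}\,\bm{\pi}$ is good.
\item $t=\lambda x.s$. Let $\bm{u}::\bm{\pi}\in\sem{\sigma}_\xi$ and
  $\bcl'=\bcl[x:=\bm{u}]$. Then $\bcl'(s)\,\bm{\pi}$ is good by the
  hypothesis for~$s$. The terms of $\bm{u}$ terminate by
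  Lemma~\ref{lem:perp}, so $\bcl(t)\,\bm{u}\,\bm{\pi}$ is good by
  Lemma~\ref{lem:head}.
\item $t=\Lambda\alpha.s$ with $s:\tau$. Let
  $\bm{\pi}\in\sem{\tau}_{\xi[\alpha:=X]}$ and
  $\bcl'=\bcl[\alpha:=\lab{X}]$. The types of the free variables of
  $s$ do not mention $\alpha$, so the hypothesis for $s$ applies to
  $\xi[\alpha:=X]$ and $\bcl'$. Thus $\bcl'(s)\,\bm{\pi}$ is good, and
  so is $\bcl(t)\,\lab{X}\,\bm{\pi}$ by Lemma~\ref{lem:head}.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:sn}
Every interpretation term terminates. Every closed $t:\nat$ has a
unique normal form $t\da$, and it is a numeral.
\end{theorem}

\begin{proof}
Let $\xi$ send each variable of kind $\kappa$ to $N_\kappa$, and let
$\cl$ extend $\lab{\xi}$ by sending each term variable to $\lift\,0$.
By Lemma~\ref{lem:perp}, adequacy applies to $(\cl,\cl)$ and shows
that $\cl(t)$ terminates. Hence so does~$t$. For closed $t:\nat$,
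adequacy says that $(t,t)$ is good.
\end{proof}

\subsection{The orderings $\succeq$ and $\succ$}\label{sec:ord}

Theorem~\ref{thm:sn} justifies the definition of the orderings
in~\cite[Section~4.2]{CK}.

\begin{defn}\label{def:order}
On closed terms of equal type, $\succ$ is the largest relation such
that $s\succ t$ implies:
\begin{itemize}
\item at type $\nat$, that $s\da>t\da$;
\item at type $\sigma\to\tau$, that $s\,q\succ t\,q$ for all closed
  normal $q:\sigma$;
\item at type $\forall\alpha{:}\kappa.\sigma$, that
  $s\,\varphi\succ t\,\varphi$ for all closed $\varphi$ of
  kind~$\kappa$.
\end{itemize}
For arbitrary terms of equal type, $s\succ t$ means that
$\cl(s)\succ\cl(t)$ for all closures~$\cl$. The relation $\succeq$ is
defined in the same way from $\ge$, and $s\approx t$ means
$s\succeq t\succeq s$.
\end{defn}

An \emph{observation} for a type $\sigma$ is a pair $e=(\cl,\pi)$ of a
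closure and a test for $\cl(\sigma)$. It assigns the number
$e(s)=(\cl(s)\,\pi)\da$ to each $s:\sigma$. The following
reformulation is noted in~\cite{CK}. It is all we shall use of
Definition~\ref{def:order}.

\begin{lemma}\label{lem:pointwise}
$s\succ t$ iff $e(s)>e(t)$ for all observations $e$. The same holds
for $\succeq$ and $\ge$.
\end{lemma}

\begin{proof}
It suffices to treat closed terms. The relation ``$(s\,\pi)\da>
(t\,\pi)\da$ for all tests $\pi$'' satisfies the three clauses, so it
is contained in~$\succ$. Conversely, let $s\succ t$ and let $\pi$ be a
test. Reduce the terms of $\pi$ to normal forms, which changes neither
number, and follow the clauses along~$\pi$. The proof for $\succeq$ is
identical.
\end{proof}

\begin{corollary}\label{cor:order}
$\succeq$ is a quasi-order containing $\succ$, and $\succ$ is
transitive and well-founded. The two are \emph{compatible}: each of
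$s\succeq t\succ u$ and $s\succ t\succeq u$ implies $s\succ u$.
Also, $s\leadsto t$ implies $s\approx t$.
\end{corollary}

\begin{proof}
Every type $\sigma$ has an observation $(\cl,o_{\cl(\sigma)})$, so the
order properties are inherited from~$\mathbb{N}$. If $s\leadsto t$,
then $\cl(s)\,\pi\leadsto\cl(t)\,\pi$, and these have the same normal
form.
\end{proof}

\begin{lemma}\label{lem:stable}
Both $\succ$ and $\succeq$ are preserved by the maps
$s\mapsto\delta(s)$, $s\mapsto s\,a$, $s\mapsto\lambda x.s$ and
$s\mapsto\Lambda\alpha.s$.
\end{lemma}

\begin{proof}
Observing the image of $s$ by $(\cl,\pi)$ gives $e(s)$ for an
observation $e$ independent of~$s$. In the first two cases $e$ is
$(\cl\circ\delta,\pi)$ and $(\cl,\cl(a)::\pi)$. In the last two,
$\pi=b::\pi'$ and $e$ is $(\cl[x:=b],\pi')$ or
$(\cl[\alpha:=b],\pi')$.
\end{proof}

By Theorem~\ref{thm:sn}, Lemma~\ref{lem:ops} applies to all tests. For
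$e=(\cl,\pi)$ it gives
\begin{equation}\label{eq:values}
\begin{aligned}
  e(s\oplus t)&=e(s)+e(t), &\qquad e(\lift\,u)&=\cl(u)\da,\\
  e(s\otimes t)&=e(s)\cdot e(t), &
  \cl(\flatten_\sigma s)\da&=(\cl(s)\,o_{\cl(\sigma)})\da .
\end{aligned}
\end{equation}
From now on we leave out $\lift$ when a term of type $\nat$ is used at
another type. Since $e(t\oplus1)=e(t)+1$, we have
\begin{equation}\label{eq:succ}
  s\succ t\quad\text{iff}\quad s\succeq t\oplus 1 .
\end{equation}

\subsection{Monotonicity of interpretation terms}\label{sec:mono}

Weak monotonicity now comes from the inequality in the definition of a
good pair.

\begin{lemma}[Weak monotonicity]\label{lem:mono}
If $s\succeq s'$, then $f\,s\succeq f\,s'$ and
$t[x:=s]\succeq t[x:=s']$ for all $f$, $t$ and $x$ of suitable types.
\end{lemma}

\begin{proof}
The second claim is the first for $f=\lambda x.t$. For the first,
after applying a closure we may assume that $s,s':\sigma$ and
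$f:\sigma\to\tau$ are closed. For $(\pi_1,\pi_2)\in\sem{\sigma}$,
adequacy for $s$ and the assumption give
\[
  (s\,\pi_1)\da\ \ge\ (s\,\pi_2)\da\ \ge\ (s'\pi_2)\da .
\]
Hence $(s,s')\in\sem{\sigma}^\perp$. Given a test $\pi$ for $\tau$,
apply adequacy to the term $f\,y\,\pi:\nat$ with $\bcl(y)=(s,s')$.
This yields $(f\,s\,\pi)\da\ge(f\,s'\pi)\da$.
\end{proof}

\section{The reduction pair}\label{sec:pair}

We fix a PFS and transfer the orderings to its terms. The two
definitions are those of~\cite[Section~5]{CK}.

\begin{defn}
A relation $R$ on PFS terms is \emph{monotonic} if $s\mathrel{R}t$
implies $C[s]\mathrel{R}C[t]$ for all contexts $C$, where $s,t$ have
the same type. A \emph{reduction pair} consists of a quasi-order and a
well-founded ordering which are compatible and both monotonic.
\end{defn}

\begin{defn}
Let $\TM$ map each type constructor symbol to a closed constructor
over $\nat$ of the same kind, and let $\itp{\varphi}$ be the result of
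making these substitutions in~$\varphi$. Let $\J$ map each function
symbol $\mathtt{f}:\sigma$ to a closed interpretation term of type
$\itp{\sigma}$, and let $\itp{s}$ be the result of substituting for
the symbols of both sorts in~$s$. Put $s\succeq^\J t$ if
$\itp{s}\succeq\itp{t}$, and $s\succ^\J t$ if $\itp{s}\succ\itp{t}$.

An interpretation term $t$ is \emph{safe for} $x$ if $s\succ s'$
implies $t[x:=s]\succ t[x:=s']$. The map $\J$ is \emph{safe} if for
each $\mathtt{f}$ as in~\eqref{eq:symbol} we have
$\J(\mathtt{f})=\Lambda\alpha_1\ldots\alpha_n.\lambda x_1\ldots x_k.t$
with $t$ safe for every~$x_i$.
\end{defn}

Since $\itp{\cdot}$ only replaces symbols by closed expressions, it
preserves typing and commutes with substitution.

\begin{lemma}\label{lem:safe}
$t$ is safe for $x$ iff $t[x:=x\oplus1]\succ t$.
\end{lemma}

\begin{proof}
The inequality is necessary because $x\oplus1\succ x$. If it holds and
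$s\succ s'$, then $t[x:=s]\succeq t[x:=s'\oplus1]\succ t[x:=s']$
by~\eqref{eq:succ} and Lemmas~\ref{lem:mono} and~\ref{lem:stable}.
\end{proof}

\begin{theorem}[Czajka and Kop]\label{thm:main}
For every PFS, every $\TM$ and every safe $\J$, the relations
$(\succeq^\J,\succ^\J)$ form a reduction pair.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:order} gives everything except monotonicity, which
we prove by induction on the context. Lemma~\ref{lem:stable} covers
abstractions, and applications with the hole on the left. By
Definition~\ref{def:pfs}, the only other non-trivial case is
$\mathtt{f}_{\vec\rho}(u_1,\ldots,u_{i-1},C)$ with $i\le k$. So for
$g=\itp{\mathtt{f}\vec\rho\,u_1\ldots u_{i-1}}$ we must show that
$v\mapsto g\,v$ preserves $\succeq$ and $\succ$. For $\succeq$ this is
Lemma~\ref{lem:mono}.

Let $v\succ w$. Write
$\J(\mathtt{f})=\Lambda\vec\alpha.\lambda x_1\ldots x_k.t$, so that
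$t[x_i:=x_i\oplus1]\succ t$. In this inequality, abstract over
$x_{i+1},\ldots,x_k$, and then replace $\vec\alpha$ by
$\itp{\vec\rho\,}$, each $x_j$ with $j<i$ by $\itp{u_j}$, and $x_i$
by~$w$. By Lemma~\ref{lem:stable} it remains true, and its two sides
become reducts of $g\,(w\oplus1)$ and $g\,w$. With~\eqref{eq:succ} and
Lemma~\ref{lem:mono} we conclude
$g\,v\succeq g\,(w\oplus1)\succ g\,w$.
\end{proof}

\section{Rule removal and calculation}\label{sec:removal}

The proof of the main theorem is complete. It is applied through the
following standard consequence.

\begin{theorem}\label{thm:removal}
Let $\J$ be safe and $\Rules=\Rules_1\cup\Rules_2$, with
$\Rules_1\subseteq{\succ^\J}$ and $\Rules_2\subseteq{\succeq^\J}$.
Then $\red_\Rules$ terminates iff $\red_{\Rules_2}$ does.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, every step is a weak decrease and every
$\Rules_1$-step a strict one. So an infinite reduction eventually uses
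only $\Rules_2$. The converse is trivial.
\end{proof}

To orient rules we write $|s|$ for $\flatten\,s$ and calculate as
with numbers.

\begin{lemma}\label{lem:calc}
Modulo $\approx$, the terms of each type form a commutative semiring
under $\oplus,\otimes,0,1$, in which $s\oplus t\succeq s$. Adding a
term, or multiplying by a term $\succeq1$, preserves~$\succ$. The maps
$\lift$ and $\flatten$ preserve $\oplus$, $\otimes$ and $\succ$, and
$|\lift\,u|\approx u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pointwise} and~\eqref{eq:values}, each claim reduces
to the same claim about~$\mathbb{N}$.
\end{proof}

Thus $|x|$ is safe for $x$, as is $x\,a_1\ldots a_m$ when $x$ does not
occur in the $a_j$. By weak monotonicity, a term stays safe when we
add any term to it or multiply it by any term $\succeq1$. All the
interpretations below are safe for these reasons. We write
$\mathtt{f}_{\vec\alpha}(\vec x)\mapsto t$ for
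$\J(\mathtt{f})=\Lambda\vec\alpha.\lambda\vec x.t$.

\begin{example}
For Example~\ref{ex:fold}, we follow~\cite{CK} in taking
$\TM(\List)=\forall\beta.(\forall\alpha.\beta\to\alpha\to\beta)
\to\beta\to\beta$. Let $r$ be the right-hand side of the last rule,
with $\alpha,\beta,f,z,h,l$ read as variables, and put
\begin{gather*}
  @(x,y)\mapsto x\,y\oplus|y|\oplus1,\qquad
  \tapp_{\alpha,\beta}(x)\mapsto x\,\beta\oplus1,\qquad
  \nil\mapsto\Lambda\beta.\lambda fz.z,\\
  \foldl_\beta(f,z,l)\mapsto
     l\,\beta\,f\,z\oplus|f|\oplus|z|\oplus1,\\
  \cons_\alpha(h,l)\mapsto
     (\Lambda\beta.\lambda fz.\itp{r})\oplus|h|\oplus|l| .
\end{gather*}
This is not circular, since $\cons$ does not occur in~$r$. In each
rule, the first summand of the interpreted left-hand side is $\succeq$
the interpreted right-hand side, and the summand $1$ makes the
inequality strict. So the system terminates.
\end{example}

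\section{Permutative conversions}\label{sec:ipc}

The main application in~\cite{CK} concerns IPC2, intuitionistic
second-order propositional logic with all connectives. As a PFS it has
the type symbols $\bot:*$,
$\mathtt{and},\mathtt{or}:*\Rightarrow*\Rightarrow*$ and
$\exists:(*\Rightarrow*)\Rightarrow*$. Its \emph{eliminators} are $@$,
$\tapp$ and the symbols on the left below, and its
\emph{introductions} are on the right. Here $i\in\{1,2\}$, and
$\alpha$ has kind $*\Rightarrow*$.
\[
\begin{array}{r@{\ :\ }l@{\quad}r@{\ :\ }l}
  \mathtt{pr}^i & \forall\beta_1\beta_2.\,
     \mathtt{and}\,\beta_1\beta_2\to\beta_i &
  \mathtt{pair} & \forall\beta_1\beta_2.\,
     \beta_1\to\beta_2\to\mathtt{and}\,\beta_1\beta_2\\
  \mathtt{let} & \forall\alpha\beta.\,\exists\alpha\to
     (\forall\gamma.\alpha\gamma\to\beta)\to\beta &
  \mathtt{ext} & \forall\alpha\beta.\,\alpha\beta\to\exists\alpha\\
  \epsilon & \forall\beta.\,\bot\to\beta &
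  \mathtt{in}^i & \forall\beta_1\beta_2.\,
     \beta_i\to\mathtt{or}\,\beta_1\beta_2\\
  \case & \multicolumn{3}{@{}l}{\forall\beta_1\beta_2\gamma.\,
     \mathtt{or}\,\beta_1\beta_2\to(\beta_1\to\gamma)\to
     (\beta_2\to\gamma)\to\gamma}
\end{array}
\]
Let $E$ range over fully applied eliminators whose first term argument
is the hole. We consider the rules for $@$ and $\tapp$ from
Example~\ref{ex:fold}, and the well-typed instances of
\begin{align}
  \mathtt{pr}^i(\mathtt{pair}(s_1,s_2))&\red s_i,\notag\\
  \case(\mathtt{in}^i(u),\lambda x_1.s_1,\lambda x_2.s_2)
    &\red s_i[x_i:=u],\notag\\
  \mathtt{let}(\mathtt{ext}_{\varphi,\tau}(s),\Lambda\gamma.\lambda x.t)
    &\red t[\gamma:=\tau][x:=s],\notag\\
  E[\epsilon(s)]&\red\epsilon(s),\label{eq:eps}\\
  E[\case(u,\lambda x.s,\lambda y.t)]
    &\red\case(u,\lambda x.E[s],\lambda y.E[t]),\label{eq:case}
\end{align}
where $x,y$ are not free in~$E$. These are the 21 rules oriented one
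at a time in~\cite[Appendix~B]{CK}. Like that paper, we omit the seven
rules which move $E$ into a $\mathtt{let}$.

\begin{theorem}[Czajka and Kop]
This fragment of IPC2 terminates.
\end{theorem}

\begin{proof}
We keep the type interpretation of~\cite{CK}:
\begin{gather*}
  \TM(\bot)=\nat,\qquad
  \TM(\exists)=\lambda\alpha.\forall\beta.
     (\forall\gamma.\alpha\gamma\to\beta)\to\beta,\\
  \TM(\mathtt{and})=\TM(\mathtt{or})=\lambda\beta_1\beta_2.
     \forall\gamma.(\beta_1\to\beta_2\to\gamma)\to\gamma .
\end{gather*}
Put $\langle x,y\rangle=\Lambda\gamma.\lambda f.f\,x\,y$ and
$p_i(x)=x\,\beta_i\,(\lambda y_1y_2.y_i)$, so that
$p_i(\langle x_1,x_2\rangle)\approx x_i$. The introductions are
interpreted essentially as there:
\[
\begin{array}{r@{\ \mapsto\ }l@{\qquad}r@{\ \mapsto\ }l}
  \mathtt{pair}(x,y) & \langle x,y\rangle\oplus|x|\oplus|y|, &
  \mathtt{in}^1(x) & \langle x,0\rangle\oplus|x|,\\
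  \mathtt{ext}_{\alpha,\beta}(x) &
     (\Lambda\gamma.\lambda f.f\,\beta\,x)\oplus|x|, &
  \mathtt{in}^2(x) & \langle 0,x\rangle\oplus|x| .
\end{array}
\]
To pay for duplication, \cite{CK} uses a factor $|x|\oplus1$ in some
eliminators. We give \emph{all} eliminators, with term arguments
$x,y,z$ as far as present, the same form
$(|x|\oplus1)\otimes(h\oplus3)$, where $h$ is as follows:
\[
\begin{array}{c|c|c|c|c|c}
  \epsilon & @ & \tapp_{\alpha,\beta} & \mathtt{pr}^i & \case &
  \mathtt{let}_{\alpha,\beta}\\ \hline
  0 & x\,y\oplus|y| & x\,\beta & p_i(x) &
  y\,p_1(x)\oplus z\,p_2(x) & x\,\beta\,y\oplus|y|
\end{array}
\]
This interpretation is safe, so by Theorem~\ref{thm:removal} it
suffices to orient each rule strictly.

In the rules other than \eqref{eq:eps} and~\eqref{eq:case}, the
interpreted left-hand side is $\succ$ the corresponding instance
of~$h$. Drop the summands $|\cdot|$ from $h$ and from the introduction,
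if there is one. By weak monotonicity this does not increase the term,
and what remains reduces to the interpreted right-hand side.

For each $E$, abstracting $x$ in $h\oplus3$ gives a term $H$ with
\[
  \itp{E[s]}\approx(|\itp{s}|\oplus1)\otimes H\,\itp{s},
  \qquad H\,v\succeq3\quad\text{for all } s,v .
\]
In~\eqref{eq:eps}, we have $\itp{\epsilon(s)}\approx\lift\,c$ at every
result type, where $c=(|\itp{s}|\oplus1)\otimes3:\nat$. Hence
$\itp{E[\epsilon(s)]}\succeq\lift\,(c\oplus1)\succ\lift\,c$.

In~\eqref{eq:case}, put $K=|\itp{u}|\oplus1$,
$S=\itp{s}[x:=p_1(\itp{u})]$ and $T=\itp{t}[y:=p_2(\itp{u})]$. The
$\case$ on the left is interpreted as
$A=K\otimes(S\oplus T\oplus3)$, up to~$\approx$. Then $A\succeq S$ and
$A\succeq T$, so $HA$ is $\succeq$ each of $HS$, $HT$ and~$3$.
Starting from the interpreted left-hand side, we obtain
\begin{align*}
  (|A|\oplus1)\otimes HA\ &\succ\ |A|\otimes HA
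    \ \approx\ K\otimes(|S|\oplus|T|\oplus3)\otimes HA\\
  &\succeq\ K\otimes\bigl(((|S|\oplus1)\otimes HS)\oplus
     ((|T|\oplus1)\otimes HT)\oplus3\bigr),
\end{align*}
and the last term is the interpreted right-hand side, up to~$\approx$.
\end{proof}

\section{Conclusions}

We have derived the soundness of polymorphic polynomial
interpretations from a single adequacy lemma. The type-directed
operations constrain candidates in only one way: the test run by
$\flatten$ must be present. The adequacy proof uses nothing about
addition and multiplication except weak monotonicity, so it is
unchanged if further weakly monotonic operations on $\mathbb{N}$ are
extended pointwise to all types.

The argument does not supply an interpretation for the permutative
conversions of $\mathtt{let}$. That question, raised in~\cite{CK}, is
not settled here.

\end{document}
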